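\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Finite quantum symmetries of Hadamard matrices]{Complex Hadamard Matrices -- Finite Quantum Symmetries and Decidable Quantum Equivalence}
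\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quantum automorphism group of a complex Hadamard matrix, taken inside a quantum reflection group, is finite up to scalars unless the matrix has a real Hadamard matrix as a generalized tensor factor. It is also finite whenever the size is not divisible by four. For Butson matrices of size $n$ and odd order $s$, we bound the dimension of the linking algebras by $s\,n^{O(\log n)}$, and the order of the exponent is optimal. Consequently, whenever the Hadamard equivalence game of odd order has a perfect commuting operator strategy, it has one on $O(\log^2n)$ qubits. For each fixed odd $s$, quantum equivalence can be decided in time $n^{O(\log n)}$. We show that this equivalence differs from the classical one, and we prove a conjecture of Brannan, Gromada, Hern\'andez Palomares and Priebe on quantum inequivalent Butson matrices. As an application, all conference graphs and Hadamard designs have finite quantum automorphism groups.
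\end{abstract}

\maketitle

\section{Introduction}

A Hadamard matrix of size $n$ is a matrix $H\in M_n(\C)$ with unimodular entries such that $HH^\dag=nI$. It is a Butson matrix of order $s$ if its entries are $s$-th roots of unity. Hadamard matrices are classified up to permuting and rescaling rows and columns. Like graph isomorphism \cite{AMR19}, this equivalence can be quantized, by letting the monomial matrices that implement it have operator entries.

For graphs, the quantized relation is very hard to control. It is undecidable, and two graphs can be quantum isomorphic although no finite-dimensional operators witness it \cite{AMR19,Slo19}. Many properties of quantum automorphism groups of graphs are undecidable too \cite{DS26}. For real Hadamard matrices the relation collapses instead. Gromada \cite{Gro22} and Chan--Martin \cite{CM22} showed that any two of the same size are quantum equivalent. Their quantum automorphism groups are infinite once $n\ge4$ \cite{Gro22}.

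Brannan, Gromada, Hern\'andez Palomares and Priebe \cite{BGHP} recently took up the complex case. To Hadamard matrices $H,H'$ and $s\in\N\cup\{\infty\}$ they attach a linking algebra $\A_s(H,H')$, generated by two quantum reflection matrices $p,q\in H_n^{s+}$ with $pH=H'q$. The matrices are \emph{$s$-quantum equivalent} if this algebra is non-zero, and $\A_s(H,H)$ is the function algebra of a quantum group $\Aut^+_s(H)$. They model this relation by a non-local game and show by examples that it does not collapse. This leaves the basic structural questions open. How large can $\Aut_s^+(H)$ be? Can a quantum equivalence be realized with finitely many qubits? Can one decide whether it exists?

We show that the real case is exceptional. Say that $H$ has a \emph{real factor} if it is a generalized tensor product in which one side consists of real Hadamard matrices of size at least two (Definition~\ref{D.factor}). Butson matrices of odd order never have one.

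\begin{thmx}[See Theorem~\ref{T.finite} and Corollary~\ref{C.decide}]
Let $H$ be a Hadamard matrix of size $n$. Suppose that $H$ has no real factor, or that $4\nmid n$. Then $\A_s(H,H')$ is finite-dimensional for every $H'$ and every $s\in\N$. In particular, $\Aut_s^+(H)$ is a finite quantum group. For every $s\le\infty$, any matrix that is $s$-quantum equivalent to $H$ is so by means of finite-dimensional operators.
\end{thmx}

For $s=\infty$ there is always a circle of scalar symmetries, and we prove finiteness modulo this circle. The arithmetic conditions cannot be relaxed: infinite quantum automorphism groups occur in every size divisible by four and in every even order. In odd order we obtain quantitative results.

\begin{thmx}[See Theorems~\ref{T.odd} and~\ref{T.algorithm}]
Let $H,H'$ be Butson matrices of size $n$ and odd order $s$.
\begin{enumerate}
\item $\dim\A_s(H,H')\le s\,n^{C\log n}$ for an absolute constant $C$.
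\item If the Hadamard equivalence game for $H,H'$ has a perfect commuting operator strategy, then it has a perfect strategy on $O(\log^2n)$ qubits.
\item For fixed $s$, a deterministic algorithm decides in time $n^{O(\log n)}$ whether $H$ and $H'$ are $s$-quantum equivalent.
\end{enumerate}
\end{thmx}

The classical symmetries of tensor powers of Fourier matrices show that (1) is optimal up to the value of $C$. The running time in (3) has the same form as that of the test of Colbourn and Colbourn \cite{CC81} for classical equivalence of real Hadamard matrices. The relation being decided is neither the classical one nor the trivial one.

\begin{thmx}[See Propositions~\ref{P.Mermin} and~\ref{P.conjecture}]
There are Butson matrices of size $12$ and order $3$ that are $3$-quantum equivalent but not classically equivalent. For every $s\ge3$, there are Butson matrices of size $s^2$ and order $s$ that are not $s$-quantum equivalent.
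\end{thmx}

The existence of inequivalent pairs for every $s\ge3$ was conjectured in \cite[Section~4.2]{BGHP}. Finally, several combinatorial structures carry a Hadamard matrix that all their quantum symmetries preserve, so our results apply to them.

\begin{thmx}[See Corollary~\ref{C.designs}]
Conference graphs and Hadamard designs have finite quantum automorphism groups. Within each class, quantum isomorphism is decidable and can always be realized in finite dimensions.
\end{thmx}

Here is the idea of the proof. A quantum automorphism permutes the rows by a quantum permutation matrix $P$ and the columns by another one, $Q$. The matrix $H$ provides two ways of moving $P$ past $Q$, and they are complex conjugates of each other. For a real matrix they coincide. Without a real factor, averaging them repeatedly is a strict contraction. The random walk generated by $P\otimes Q$ then forgets its starting point exponentially fast, which is possible only on a finite quantum group. In odd order the squared contraction factor is $1/2$, whatever $n$ and $s$ are. The whole argument uses relations of controlled degree, and this gives the algorithm.

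Several earlier ideas lie behind this. Gromada \cite{Gro22} related the real category to a product of two Temperley--Lieb categories. This suggests viewing the real case as a lattice in a product of two trees and the complex case as a proper quotient, which the normal subgroup theorems of \cite{BM00,BS06} would predict to be finite. Passing from contraction to bounded diameter is modelled on Ollivier's Bonnet--Myers theorem \cite{Oll09}. The projections that move $P$ past $Q$ are the usual ones attached to a Hadamard matrix \cite{BN07}. Our proofs do not use these results.

Section~\ref{sec:prelims} fixes definitions and lists the facts we quote. Section~\ref{sec:degree} gives a finiteness criterion for linking algebras, which is verified in Section~\ref{sec:finite}. Section~\ref{sec:games} treats strategies and algorithms. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:designs} the application to graphs and designs.

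\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We assume $n\ge2$ and write $[n]=\{1,\dots,n\}$. The adjoint of a matrix $X$ is $X^\dag$, its entrywise conjugate is $\bar X$, the matrix units are $E_{ik}$, and $J$ is the all-ones matrix. We use $\Tr$ for the trace and $\tr$ for the normalized trace, and put
\[
\|X\|_1=\Tr|X|,\qquad \langle X,Y\rangle=\tr(X^\dag Y),\qquad\|X\|_2=\langle X,X\rangle^{1/2}.
\]
Thus $\|X\|_1\le d\|X\|_2$ for $X\in M_d(\C)$. The algebra $D_n$ of diagonal matrices is identified with the functions on $[n]$, and $D_n^0$ is its traceless part.

\subsection{Hadamard matrices}

Two Hadamard matrices are \emph{monomially equivalent} if they differ by permutations and unimodular rescalings of rows and columns. Given $H$, we define the \emph{row ratios} $\rho_{ik}\in D_n$ and a number $\gamma(H)\in[0,1]$ by
\[
\rho_{ik}(j)=\bar H_{ij}H_{kj},\qquad \gamma(H)=\max_{i\ne k}|\tr(\rho_{ik}^2)|.
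\]
For each $i$, the family $(\rho_{ik})_{k\in[n]}$ is an orthonormal basis of $D_n$.

\begin{definition}\label{D.factor}
We say that $H$ has a \emph{real factor} of size $d\ge2$ if it is monomially equivalent to a matrix with entries
\[
R^{(c)}_{ab}K^{(b)}_{ce}\qquad\text{in row }(a,c)\text{ and column }(b,e),
\]
where $a,b\in[d]$ and $c,e\in[n/d]$, the $R^{(c)}$ are real Hadamard matrices, and the $K^{(b)}$ are Hadamard matrices.
\end{definition}

This is the generalized tensor product of Hosoya and Suzuki \cite{HS03}. A real factor forces $\gamma(H)=1$. Its size $d$ divides $n$, and either $d=2$ or $4\mid d$, because three mutually orthogonal $\pm1$-vectors have length divisible by four.

\begin{lemma}\label{L.Galois}
A Butson matrix $H$ of odd order has $\gamma(H)=0$.
\end{lemma}
\begin{proof}
If $s$ is odd, squaring the $s$-th roots of unity extends to an automorphism of the field $\Q(e^{2\pi i/s})$. Apply it to the equation $\tr(\rho_{ik})=0$.
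\end{proof}

\subsection{Quantum equivalence}

We present the linking algebras of \cite{BGHP} with redundant generators, so that the relations for $s=\infty$ have degree at most two.

\begin{definition}
Let $H,H'$ be Hadamard matrices of size $n$. The unital algebra $\A_\infty(H,H')$ is generated by the entries of six $n\times n$ matrices
\[
p=p^{(1)},\quad\bar p=p^{(-1)},\quad P=p^{(0)},\qquad q=q^{(1)},\quad\bar q=q^{(-1)},\quad Q=q^{(0)}.
\]
The relations are, for $u\in\{p,q\}$ and $a,b,a+b\in\{-1,0,1\}$,
\begin{gather}
u^{(a)}_{ki}u^{(b)}_{kj}=\delta_{ij}u^{(a+b)}_{ki},\qquad u^{(a)}_{ki}u^{(b)}_{li}=\delta_{kl}u^{(a+b)}_{ki},\label{eq.spider}\\
\sum_iu^{(0)}_{ki}=1,\qquad\sum_ku^{(0)}_{ki}=1,\label{eq.unit}\\
pH=H'q,\qquad\bar p\bar H=\bar H'\bar q.\label{eq.had}
\end{gather}
The involution is $(u^{(a)}_{ki})^*=u^{(-a)}_{ki}$. For $s\in\N$, the algebra $\A_s(H,H')$ is the quotient by
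\begin{equation}\label{eq.order}
\big(u^{(\pm1)}_{ki}\big)^s=u^{(0)}_{ki}.
\end{equation}
We write $\A^0(H,H')$ for the subalgebra of $\A_\infty(H,H')$ generated by the entries of $P$ and $Q$.
\end{definition}

Relations \eqref{eq.spider}, \eqref{eq.unit} and \eqref{eq.order} are those of the quantum reflection group $H_n^{s+}$ \cite{BV09}. In particular, $P$ and $Q$ are quantum permutation matrices. We call $H,H'$ \emph{$s$-quantum equivalent} if $\A_s(H,H')\ne0$, and \emph{strongly quantum equivalent} if this holds for $s=\infty$.

For Butson matrices of order $s$, the \emph{Hadamard equivalence game} is played as follows. Each of two players receives a row or column index, and returns an index of the same kind together with an $s$-th root of unity. Equal questions must get equal answers. Answers $(k,a)$ to row $i$ and $(l,b)$ to column $j$ must satisfy $aH_{ij}=bH'_{kl}$.

We quote three facts. None of them is needed for the dimension bounds.
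\begin{enumerate}
\item[(F1)] If $\A_s(H,H')\neq0$, then it has a $*$-representation on a non-zero Hilbert space. See \cite[Section~3.4]{BGHP}, which relies on \cite{Bic99}.
\item[(F2)] The synchronous algebra of the game is $\A_s(H,H')$. Hence a perfect commuting operator strategy exists if and only if $\A_s(H,H')\ne0$, and a $*$-representation on $\C^d$ gives a perfect strategy on $\C^d\otimes\C^d$ \cite[Theorem~5.1 and its proof]{BGHP}.
\item[(F3)] An $s$-quantum equivalence induces a monoidal equivalence between the representation categories of $\Aut_s^+(H)$ and $\Aut_s^+(H')$ that preserves the generating black and white spiders \cite[Theorem~3.2]{BGHP}. So it preserves the value of every closed diagram.
\end{enumerate}

\begin{lemma}\label{L.strong}
Let $H,H'$ be Butson matrices of order $s$. Every irreducible $*$-representation of $\A_\infty(H,H')$ factors through $\A_s(H,H')$ after multiplying $p$ and $q$ by a unimodular scalar. In particular, strong and $s$-quantum equivalence coincide for such matrices.
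\end{lemma}
\begin{proof}
By \eqref{eq.spider}, the $s$-th power of the unitary $(pH)_{kj}=(H'q)_{kj}$ is
\[
z=\sum_ip_{ki}^s=\sum_lq_{lj}^s .
\]
This depends on neither $j$ nor $k$. It commutes with every $p_{ki}$, so it is central. In an irreducible representation it is a scalar, and we rescale to make it $1$. Then $p_{ki}^s=P_{ki}z=P_{ki}$, and similarly for $q$. The last claim follows from (F1).
\end{proof}

\section{Relations of bounded degree}\label{sec:degree}

\subsection{Words and moves}

Let $\T$ be the free algebra on the $6n^2$ generators, and let $\T^0$ be the subalgebra generated by the entries of $P$ and $Q$. A subscript $N$ denotes the elements of degree at most $N$. Let $I_N(H,H')\subseteq\T_N$ be the span of all products $xry$ of degree at most $N$, where $x,y$ are monomials and $r$ is one of the relations \eqref{eq.spider}--\eqref{eq.had}.

A \emph{word} $\sigma$ is a finite sequence of the six letters $p,\bar p,P,q,\bar q,Q$. It is \emph{neutral} if it uses only $P$ and $Q$. The tensor product of its letters is a matrix $u^\sigma$ over $\T$, acting on $V_\sigma=(\C^n)^{\otimes|\sigma|}$. Every $x\in\T$ has a unique expression $x=\sum_\sigma\Tr(X_\sigma u^\sigma)$ with scalar matrices $X_\sigma$. We put
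\[
\|x\|=\sum_\sigma\|X_\sigma\|_1,\qquad\varepsilon(x)=\sum_\sigma\Tr X_\sigma .
\]
The norm is submultiplicative, every generator has norm one, and $\varepsilon$ is multiplicative.

The relations say that certain linear maps are intertwiners. For $u\in\{p,q\}$ these are the spiders
\[
V_{u^{(a)}u^{(b)}}\to V_{u^{(a+b)}},\ \ e_i\otimes e_j\mapsto\delta_{ij}e_i,\qquad\C\to V_{u^{(0)}},\ \ 1\mapsto\sum_ie_i,
\]
the maps $H\colon V_q\to V_p$ and $\bar H\colon V_{\bar q}\to V_{\bar p}$, and the adjoints of all these. A \emph{move} $T\colon V_\sigma\to V_\tau$ is one of these maps tensored on both sides with identities. Its \emph{width} is $\max(|\sigma|,|\tau|)$. We write $T'$ for the same move with $H'$ in place of $H$. Then
\begin{equation}\label{eq.moves}
I_N(H,H')=\operatorname{span}\{\text{entries of }u^\tau T-T'u^\sigma:\ T\text{ has width at most }N\}.
\end{equation}
The adjoints of $H$ and $\bar H$ add nothing to this span. For instance, $qH^\dag-H'^\dag p=-\frac1nH'^\dag(pH-H'q)H^\dag$.

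\subsection{Exchange relations}

\begin{lemma}\label{L.exchange}
For $a,b\in\{-1,0\}$ we have, modulo $I_3(H,H')$,
\[
H_{ij}\,p^{(a+1)}_{ki}q^{(b)}_{lj}\equiv H'_{kl}\,p^{(a)}_{ki}q^{(b+1)}_{lj},\qquad
H_{ij}\,q^{(b)}_{lj}p^{(a+1)}_{ki}\equiv H'_{kl}\,q^{(b+1)}_{lj}p^{(a)}_{ki}.
\]
\end{lemma}
\begin{proof}
Multiply $(pH-H'q)_{kj}$ by $p^{(a)}_{ki}$ on one side and by $q^{(b)}_{lj}$ on the other, and use \eqref{eq.spider}.
\end{proof}

The \emph{charge} of a monomial is the sum of the superscripts of its factors. It defines a $\Z$-grading of $\A_\infty(H,H')$. Let $\V\subseteq\T$ be the span of the entries of $p,q$, and let $\bar\V$ be the span of the entries of $\bar p,\bar q$.

\begin{lemma}\label{L.normal}
Modulo $I_{m+1}(H,H')$, a monomial of degree $m$ and charge $a\ge0$ lies in $\T^0_{m-a}\V^a$, and one of charge $-a$ lies in $\T^0_{m-a}\bar\V^a$.
\end{lemma}
\begin{proof}
By \eqref{eq.had}, an element of $\V$ can be expressed through $p$ alone or through $q$ alone, and likewise for $\bar\V$. The cases $a=b$ of Lemma~\ref{L.exchange} then move the entries of $P$ and $Q$ to the left of $\V$ and $\bar\V$. The cases $a\neq b$ turn $\V\bar\V$ and $\bar\V\V$ into subspaces of $\T^0_2$.
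\end{proof}

\begin{corollary}\label{C.crossed}
Suppose that $\A^0(H,H')$ has finite dimension $d$. Then $\dim\A_s(H,H')\le sd$ for all $s\in\N$. If $\A_\infty(H,H')\ne0$, then it has a non-zero $*$-representation of dimension at most $d$.
\end{corollary}
\begin{proof}
By Lemma~\ref{L.normal}, $\A^0$ is the part of $\A_\infty$ of charge zero. The element $w=(pH)_{11}$ is a unitary of charge one. So $\A_\infty=\bigoplus_{a\in\Z}\A^0w^a$ is a crossed product. In $\A_s$, the element $w^s=\sum_iH_{i1}^sP_{1i}$ and its inverse lie in the image of $\A^0$. This gives the first claim.

For the second, take a representation $\pi$ from (F1). Then $\pi(\A^0)$ is a finite-dimensional C*-algebra normalized by $\pi(w)$. Make it a Hilbert space using the trace of its regular representation, which every automorphism preserves. Let $\A^0$ act by left multiplication and $w$ by conjugation.
\end{proof}

\subsection{A finiteness criterion}

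In a group, suppose that a probability measure on the ball of radius $k$ overlaps its translate by an element $g$. Then $g$ has length at most $2k$. The next proposition is the quantum form of this remark. Its hypothesis involves only $H$, while its conclusion holds for every $H'$.

\begin{proposition}\label{P.criterion}
Let $h\in\T^0_k$ satisfy $\varepsilon(h)=1$, and let $M>k$. Suppose that for each entry $x$ of $P$ or $Q$ there is $e_x\in\T_M$ such that
\[
xh-\varepsilon(x)h-e_x\in I_M(H,H),\qquad\text{and that}\qquad(2k+1)\sum_x\|e_x\|<1.
\]
Then $\T^0_{2k+1}\subseteq\T^0_{2k}+I_{M+3k}(H,H')$ for every Hadamard matrix $H'$ of size $n$.
\end{proposition}

\begin{proof}
For $m\le N$, consider families of subspaces $K_\sigma\subseteq V_\sigma$, indexed by the words of length at most $N$, with two properties: the family is stable under all moves for $H$ of width at most $N$, and $K_\sigma=V_\sigma$ for all neutral words of length at most $m$. Let $K^{m,N}$ be the smallest such family. Put $N=M+2k$. We first show that
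\begin{equation}\label{eq.full}
K^{2k,N+k}_\sigma=V_\sigma\qquad\text{for every neutral word $\sigma$ of length }2k+1.
\end{equation}

Suppose that a unit vector $\xi\in V_\sigma$ is orthogonal to $K^{2k,N+k}_\sigma$, and set $y=\Tr(\xi\xi^\dag u^\sigma)$. Let $g_\tau$ be the orthogonal projection onto $K^{k,N}_\tau$, and define a linear functional on $\T_N$ by
\[
g\big(\Tr(Xu^\tau)\big)=\Tr(Xg_\tau).
\]
The set of moves is closed under adjoints, so the projections $g_\tau$ commute with the moves of width at most $N$. By \eqref{eq.moves}, $g$ vanishes on $I_N(H,H)$. Moreover, $|g(x)|\le\|x\|$ for all $x\in\T_N$, and $g(h)=\varepsilon(h)=1$. We evaluate $g(yh)$ in two ways.

Let $\tau$ be a neutral word of length at most $k$, let $\eta\in V_\tau$, and let $\zeta\in K^{k,N}_{\sigma\tau}$. Write $\tilde\tau$ for the reversed word, and $\tilde\eta\in V_{\tilde\tau}$ for the conjugate of $\eta$ with its tensor legs reversed. The vector $\zeta$ is a sum of vectors obtained by moves from neutral words of length at most $k$. Tensoring every step with $\tilde\eta$ shows that $\zeta\otimes\tilde\eta\in K^{2k,N+k}_{\sigma\tau\tilde\tau}$. The pairing $e_i\otimes e_j\mapsto\delta_{ij}$ on $V_{PP}$ or $V_{QQ}$ is a composition of two moves. Pairing $\tau$ with $\tilde\tau$ therefore gives $(I\otimes\eta^\dag)\zeta\in K^{2k,N+k}_\sigma$, and so $\xi\otimes\eta\perp\zeta$. Thus $g_{\sigma\tau}$ vanishes on $\xi\otimes V_\tau$ for every such $\tau$, and
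\[
g(yh)=0.
\]

On the other hand, let $\tau$ be a neutral word of length at most $2k$, and let $X$ act on $V_\tau\otimes V_P$ with $\|X\|_1\le1$. Its blocks $X_{ji}$ and its partial trace $X^-=\sum_iX_{ii}$ have trace norm at most one. Modulo $I_N(H,H)$,
\[
\Tr(Xu^{\tau P})h=\sum_{i,j}\Tr(X_{ji}u^\tau)P_{ij}h\equiv\Tr(X^-u^\tau)h+\sum_{i,j}\Tr(X_{ji}u^\tau)e_{P_{ij}} .
\]
The last sum has norm at most $\sum_x\|e_x\|$. The same holds with $Q$ in place of $P$. Removing the $2k+1$ letters of $\sigma$ one at a time, we obtain
\[
|g(yh)-g(h)|\le(2k+1)\sum_x\|e_x\|<1 .
\]
This contradiction proves \eqref{eq.full}.

Now let $f$ be any linear functional on $\T_{N+k}$ that vanishes on $\T^0_{2k}+I_{N+k}(H,H')$. Apply it entrywise to get matrices $f_\tau=f(u^\tau)$. By \eqref{eq.moves}, $f_\tau T=T'f_\sigma$ for every move $T\colon V_\sigma\to V_\tau$ of width at most $N+k$. So the kernels of the $f_\tau$ form a family with the two properties above for $m=2k$. This family contains $K^{2k,N+k}$, and by \eqref{eq.full} the functional $f$ vanishes on $\T^0_{2k+1}$. The claim follows by linear duality.
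\end{proof}

\section{Finiteness of quantum symmetries}\label{sec:finite}

In this section $I_N$ means $I_N(H,H)$. We use the normalized characters
\[
\chi=\tr q,\qquad\bar\chi=\tr\bar q,\qquad\chi_P=\tr P,\qquad\chi_Q=\tr Q,
\]
which all have norm one. By \eqref{eq.had}, $\chi\equiv\tr p$ and $\bar\chi\equiv\tr\bar p$ modulo $I_1$. Take $k=i$ and $l=j$ in Lemma~\ref{L.exchange} and average. Modulo $I_3$, this gives
\begin{gather}
Q_{ll}\chi_P\equiv q_{ll}\bar\chi\equiv\bar q_{ll}\chi,\label{eq.two}\\
\chi_Q\chi_P\equiv\chi\bar\chi\equiv\bar\chi\chi\equiv\chi_P\chi_Q.\label{eq.comm}
\end{gather}

\subsection{Two ways of crossing}

Let $\Pi_{lj}\in M_n(\C)$ be the projection onto the unit vector $n^{-1/2}(H_{il}\bar H_{ij})_{i\in[n]}$. When either $l$ or $j$ is fixed, these vectors form an orthonormal basis. Hence
\[
\theta_+(\beta)=\sum_{l,j}\beta(l)\,\Pi_{lj}\otimes E_{jj},\qquad\theta_-(\beta)=\sum_{l,j}\beta(l)\,\bar\Pi_{lj}\otimes E_{jj}
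\]
define unital trace-preserving $*$-homomorphisms $D_n\to M_n(\C)\otimes D_n$. In terms of row ratios, with $B_{ik}=\langle\rho_{ik},\beta\rangle=\frac1n(H\beta H^\dag)_{ik}$, they read
\begin{equation}\label{eq.theta}
\theta_+(\beta)=\sum_{i,k}B_{ik}\,E_{ik}\otimes\rho_{ik},\qquad\theta_-(\beta)=\sum_{i,k}B_{ki}\,E_{ik}\otimes\bar\rho_{ik}.
\end{equation}

\begin{lemma}\label{L.cross}
For $\beta\in D_n$ and either choice of sign,
\[
\tr(\beta Q)\,\chi_P\equiv\tr\big(\theta_\pm(\beta)\,(P\otimes Q)\big)\pmod{I_3}.
\]
\end{lemma}
\begin{proof}
We have $q_{ll}\equiv\frac1n\sum_{k,i}\bar H_{kl}H_{il}\,p_{ki}$, and the conjugate formula holds for $\bar q_{ll}$. Lemma~\ref{L.exchange} gives
\[
p_{ki}\bar q_{jj}\equiv\bar H_{ij}H_{kj}\,P_{ki}Q_{jj},\qquad\bar p_{ki}q_{jj}\equiv H_{ij}\bar H_{kj}\,P_{ki}Q_{jj}.
\]
Therefore $q_{ll}\bar q_{jj}\equiv\Tr(\Pi_{lj}P)Q_{jj}$ and $\bar q_{ll}q_{jj}\equiv\Tr(\bar\Pi_{lj}P)Q_{jj}$. Multiply by $\beta(l)/n^2$, sum over $l$ and $j$, and use \eqref{eq.two}.
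\end{proof}

The lemma also holds for the average $\Theta=\frac12(\theta_++\theta_-)$. Define
\[
\Theta_t\colon D_n\to M_n(\C)^{\otimes t}\otimes D_n,\qquad\Theta_1=\Theta,\quad\Theta_{t+1}=(\mathrm{id}\otimes\Theta_t)\Theta .
\]
Applying the lemma $t$ times, we get
\begin{equation}\label{eq.iterate}
\tr(\beta Q)\,\chi_P^t\equiv\tr\big(\Theta_t(\beta)\,(P^{\otimes t}\otimes Q)\big)\pmod{I_{t+2}}.
\end{equation}
The right-hand side has norm $n^{-t-1}\|\Theta_t(\beta)\|_1\le\|\Theta_t(\beta)\|_2$.

\begin{lemma}\label{L.contract}
For $\beta\in D_n^0$ we have $\|\Theta_t(\beta)\|_2^2\le\big(\frac{1+\gamma(H)}2\big)^t\|\beta\|_2^2$.
\end{lemma}
\begin{proof}
Here $B_{ii}=\tr\beta=0$ and $\frac1n\sum_{i,k}|B_{ik}|^2=\|\beta\|_2^2$. So \eqref{eq.theta} gives
\[
|\langle\theta_+(\beta),\theta_-(\beta)\rangle|=\frac1n\Big|\sum_{i\ne k}\bar B_{ik}B_{ki}\tr(\bar\rho_{ik}^{\,2})\Big|\le\gamma(H)\|\beta\|_2^2 .
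\]
Since $\theta_\pm$ are isometries, this proves the case $t=1$. By \eqref{eq.theta}, $\Theta$ maps $D_n^0$ into $M_n(\C)\otimes D_n^0$, so the bound can be iterated.
\end{proof}

\subsection{Real factors}

When $\gamma(H)=1$, a single step need not contract. We now determine the part of $D_n$ that never contracts,
\[
\Nn(H)=\{\beta\in D_n:\|\Theta_t(\beta)\|_2=\|\beta\|_2\text{ for all }t\}.
\]

\begin{lemma}\label{L.factor}
The set $\Nn=\Nn(H)$ is a unital $*$-subalgebra of $D_n$. Let $d$ be its dimension.
\begin{enumerate}
\item For each $i$, exactly $d$ of the ratios $\rho_{ik}$ lie in $\Nn$. These have constant squares, and the others are orthogonal to $\Nn$.
\item If $d\ge2$, then $H$ has a real factor of size $d$.
\item The norm of $\Theta_t$ on $\Nn^\perp$ decays exponentially in $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Theta_t$ is an average of $2^t$ isometric unital $*$-homomorphisms. By strict convexity, it preserves the norm of $\beta$ exactly when they all agree on $\beta$. Such elements $\beta$ form a unital $*$-subalgebra. These subalgebras decrease with $t$, so they equal $\Nn$ from some $t_0$ on.

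(1) Let $\beta\in\Nn$. Then $\theta_+(\beta)=\theta_-(\beta)=\Theta(\beta)$. Every $\mathrm{id}\otimes\Theta_t$ preserves the norm of this element, so it lies in $M_n(\C)\otimes\Nn$. If $\langle\rho_{ik},\beta\rangle\ne0$, then \eqref{eq.theta} shows that $\rho_{ik}\in\Nn$ and $\rho_{ik}^2=B_{ki}/B_{ik}$. Thus each member of the orthonormal basis $(\rho_{ik})_k$ is either orthogonal to $\Nn$, or lies in $\Nn$ and has constant square.

(2) The algebra $\Nn$ consists of the functions that are constant on the blocks $L_1,\dots,L_d$ of a partition of $[n]$. For any orthonormal basis of $\Nn$, the squared moduli of its values at a point of $L_b$ add up to $n/|L_b|$. By (1) there is a unimodular such basis, so $|L_b|=n/d$.

Since $\Nn$ is a $*$-algebra, the condition $\rho_{ik}\in\Nn$ is an equivalence relation on the rows, with classes of size $d$. Choose a row $i_c$ in each class $c$. Rescale the other rows $k$ of the class so that $\rho_{i_ck}$ takes values $\pm1$. The values of these $d$ functions on the $d$ blocks form a real Hadamard matrix $R^{(c)}$. Let $K^{(b)}$ be the submatrix of $H$ with rows $(i_c)_c$ and columns $L_b$. It is a Hadamard matrix, because $\rho_{i_ci_{c'}}$ is orthogonal to the indicator function of $L_b$ when $c\ne c'$. The identity $H_{kj}=\rho_{i_ck}(j)H_{i_cj}$ is the required factorization.

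(3) By (1) and \eqref{eq.theta}, $\Theta$ maps $\Nn^\perp$ into $M_n(\C)\otimes\Nn^\perp$. So the norms in question are submultiplicative in $t$. They are at most one, and less than one at $t_0$.
\end{proof}

In sizes $n\equiv2\pmod4$ there can be real factors, but they do no harm.

\begin{lemma}\label{L.twomodfour}
Let $n\equiv2\pmod 4$, and suppose that neither $\Nn(H)$ nor $\Nn(H^\dag)$ equals $\C I$. Then $\tr(\beta Q)=0$ in $\A_\infty(H,H)$ for every traceless $\beta\in\Nn(H)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L.factor}(2), both algebras have dimension two. So we may assume that $\beta$ takes values $\pm1$, and we may choose a traceless $\alpha\in\Nn(H^\dag)$ with values $\pm1$. By Lemma~\ref{L.factor}(1), the self-adjoint unitaries
\[
B=\tfrac1nH\beta H^\dag,\qquad A=\tfrac1nH^\dag\alpha H
\]
are monomial with zero diagonal. Let $l\mapsto l^*$ be the fixed-point-free involution underlying $A$. By the same lemma, the columns $l$ and $l^*$ of $H$ have proportional entrywise squares. Since $4\nmid n$, no three columns have proportional squares.

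The matrix $C=\alpha B\alpha B$ is diagonal, so all diagonal entries of $\frac1nH^\dag CH=A\beta A\beta$ equal $\tr C$. As $A\beta A\beta$ is itself diagonal, $A\beta A=\pm\beta$. With the plus sign, $l\mapsto l^*$ would pair off the $n/2$ points at which $\beta=1$. But $n/2$ is odd, so $\beta(l^*)=-\beta(l)$.

It remains to show that $Q_{ll}=Q_{l^*l^*}$. Put $w_{kj}=(pH)_{kj}=(Hq)_{kj}$, so that
\[
w_{kj}^2=\sum_iH_{ij}^2p_{ki}^2=\sum_lH_{kl}^2q_{lj}^2 .
\]
The first expression gives $w_{kj^*}^2=c_jw_{kj}^2$ for a unimodular scalar $c_j$ independent of $k$. Multiply by $\bar q_{lj}^{\,2}$ on the left and by $Q_{mj^*}$ on the right. The second expression turns the result into
\[
H_{km}^2\,\bar q_{lj}^{\,2}q_{mj^*}^2=c_jH_{kl}^2\,Q_{lj}Q_{mj^*}\qquad(k\in[n]).
\]
So $Q_{lj}Q_{mj^*}=0$ unless columns $l$ and $m$ have proportional squares. The product also vanishes for $m=l$, by \eqref{eq.spider}. Hence it vanishes unless $m=l^*$. Summing first over $m$, and then instead over $l$, gives $Q_{lj}=Q_{lj}Q_{l^*j^*}=Q_{l^*j^*}$.
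\end{proof}

\subsection{The finiteness theorem}

So far we control only the diagonal entries of $Q$. This is enough to control all entries of $P$ and $Q$.

\begin{lemma}\label{L.invariant}
Let $t\ge1$, $L\ge t+2$ and $4(4t+1)n^3\delta<1$. Suppose that for each $l$, the element $(Q_{ll}-\chi_Q)\chi_P^t$ is congruent modulo $I_L$ to an element of norm at most $\delta$. Then for every $H'$,
\[
\T^0_{4t+1}\subseteq\T^0_{4t}+I_{L+7t+1}(H,H'),\qquad\dim\A^0(H,H')\le(2n^2)^{4t}.
\]
\end{lemma}
\begin{proof}
Put $h=\chi_Q^t\chi_P^t$. Write $x\approx_\epsilon0$ if $x$ is congruent modulo $I_{L+t}$ to an element of norm at most $\epsilon$. By \eqref{eq.comm}, modulo $I_{2t+1}$,
\[
h\equiv\chi_Q\,\chi_P^t\,\chi_Q^{t-1}\equiv\bar\chi\,\chi_P^{t-1}\chi_Q^{t-1}\,\chi .
\]
For $l\ne j$ we have $q_{lj}Q_{jj}\equiv0$, so the first expression gives
\[
q_{lj}h\equiv-q_{lj}(Q_{jj}-\chi_Q)\chi_P^t\chi_Q^{t-1}\approx_\delta0 .
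\]
The second expression, together with \eqref{eq.two} and \eqref{eq.comm}, gives
\[
(q_{ll}-\chi)h\equiv(Q_{ll}-\chi_Q)\chi_P^t\chi_Q^{t-1}\chi\approx_\delta0 .
\]
Thus $xh\approx_\delta0$ for every entry $x$ of $q-\chi I$. Since $p-\chi I\equiv\frac1nH(q-\chi I)H^\dag$, we get $p_{ki}h\approx_{n\delta}0$ for $k\ne i$.

Now multiply on the left by $\bar p_{ki}$ or $\bar q_{lj}$, and set $M=L+t+1$. For every off-diagonal entry $x$ of $P$ or $Q$, the element $xh$ is congruent modulo $I_M$ to some $e_x$ of norm at most $n\delta$. For a diagonal entry $x$, relation \eqref{eq.unit} writes $1-x$ as a sum of $n-1$ off-diagonal entries. Altogether $\sum_x\|e_x\|\le4n^3\delta$, and Proposition~\ref{P.criterion} applies with $k=2t$.

It follows that $\A^0(H,H')$ is the image of $\T^0_{4t}$. By \eqref{eq.unit}, it is spanned by the $(2n^2)^{4t}$ monomials of degree exactly $4t$.
\end{proof}

\begin{theorem}\label{T.finite}
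Let $H,H'$ be Hadamard matrices of size $n$. Suppose that $H$ or $H^\dag$ has no real factor, or that $4\nmid n$. Then $\A^0(H,H')$ is finite-dimensional, and so is $\A_s(H,H')$ for every $s\in\N$.

If $\kappa=1-\gamma(H)>0$, then there is $t=O(\kappa^{-1}\log(n/\kappa))$, with an absolute implied constant, such that
\begin{equation}\label{eq.reduce}
\T^0_{4t+1}\subseteq\T^0_{4t}+I_{8t+3}(H,H'),\qquad\dim\A^0(H,H')\le(2n^2)^{4t}.
\end{equation}
\end{theorem}
\begin{proof}
We have $Q_{ll}-\chi_Q=\tr(\beta_lQ)$, where $\beta_l=nE_{ll}-I$ is traceless and $\|\beta_l\|_2<\sqrt n$.

Suppose first that $\kappa>0$. By \eqref{eq.iterate} and Lemma~\ref{L.contract}, the congruence required in Lemma~\ref{L.invariant} holds with $L=t+2$ and $\delta=\sqrt n\,e^{-\kappa t/4}$. The inequality $4(4t+1)n^3\delta<1$ holds for some $t=O(\kappa^{-1}\log(n/\kappa))$. This proves \eqref{eq.reduce}.

For the first statement, note that exchanging $p$ and $q$ identifies $\A^0(H,H')$ with $\A^0(H^\dag,H'^\dag)$. Matrices of odd size have no real factor. So by Lemma~\ref{L.factor}(2), we may assume that either $\Nn(H)=\C I$ or Lemma~\ref{L.twomodfour} applies. In both cases $\tr(\beta_lQ)=\tr(\beta_l'Q)$ in $\A_\infty(H,H)$, where $\beta'_l$ is the projection of $\beta_l$ onto $\Nn(H)^\perp$. By \eqref{eq.iterate} and Lemma~\ref{L.factor}(3), the congruence in Lemma~\ref{L.invariant} holds for large $L$ with $\delta$ exponentially small in $t$. So that lemma applies for large $t$. The claim about $\A_s$ follows from Corollary~\ref{C.crossed}.
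\end{proof}

\begin{remark}\label{R.sharp}
Let $4\mid n$, let $K$ be any Hadamard matrix of size $n/4$, and put $H=(J_4-2I_4)\otimes K$. If $u$ is the fundamental representation of the infinite quantum group $S_4^+$, then $p=q=u\otimes I$ satisfy all the relations. So $\A^0(H,H)$ and every $\A_s(H,H)$ are infinite-dimensional. Moreover, $J_4-2I_4$ is a Butson matrix of every even order. Thus finiteness holds for all Hadamard matrices of size $n$ exactly when $4\nmid n$, and for all Butson matrices of order $s$ exactly when $s$ is odd.
\end{remark}

\section{Strategies and algorithms}\label{sec:games}

\subsection{Finite-dimensional strategies}

\begin{corollary}\label{C.decide}
Let $H$ satisfy the hypothesis of Theorem~\ref{T.finite}, and let $s\le\infty$. Then $H$ and $H'$ are $s$-quantum equivalent if and only if $\A_s(H,H')$ has a non-zero finite-dimensional $*$-representation. For such pairs with algebraic entries, $s$-quantum equivalence is decidable.
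\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{T.finite}, Corollary~\ref{C.crossed} and (F1). For the second, run two searches in parallel. One looks for a derivation of $1=0$ from the relations. The other looks for a $*$-representation in each dimension in turn, using Tarski's decision procedure. One of them succeeds.
\end{proof}

\begin{theorem}\label{T.odd}
There is an absolute constant $C$ such that $\dim\A_s(H,H')\le s\,n^{C\log n}$ for all Butson matrices $H,H'$ of size $n$ and odd order $s$. If their equivalence game has a perfect commuting operator strategy, then it has a perfect strategy on $\C^d\otimes\C^d$ with $d\le n^{C\log n}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L.Galois}, we can use \eqref{eq.reduce} with $\kappa=1$. So $\dim\A^0(H,H')\le n^{C\log n}$, and Corollary~\ref{C.crossed} gives the first claim. If a perfect strategy exists, then $\A_\infty(H,H')\neq0$ by (F2). The same corollary gives a $*$-representation of dimension at most $n^{C\log n}$. Apply Lemma~\ref{L.strong} to an irreducible summand, and then use (F2) again.
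\end{proof}

\begin{remark}
Let $H_{xy}=e^{2\pi i\,x\cdot y/s}$ for $x,y\in\Z_s^m$, so that $n=s^m$. Each element of $GL_m(\Z_s)$ gives an automorphism of $H$, hence a character of $\A_s(H,H)$. Counting only the unitriangular elements shows that $\dim\A_s(H,H)\ge n^{(m-1)/2}$. So the exponent in Theorem~\ref{T.odd} must grow like $\log n$.
\end{remark}

\subsection{A quasi-polynomial algorithm}

\begin{theorem}\label{T.algorithm}
Fix an odd number $s$. There is a deterministic algorithm that decides $s$-quantum equivalence of Butson matrices of order $s$ and size $n$ in time $n^{O(\log n)}$.
\end{theorem}
\begin{proof}
Define $I^s_N$ in the same way as $I_N(H,H')$, but including the relations \eqref{eq.order}. Take $t=O(\log n)$ as in \eqref{eq.reduce}, and put $m=4t+s-1$. We claim that
\begin{equation}\label{eq.allreduce}
\T_{m+1}\subseteq\T_m+I_N^s\qquad\text{for some }N=O(\log n).
\end{equation}
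Put $w=(pH)_{11}$ and $\bar w=(\bar p\bar H)_{11}$. For $v\in\V^s$ we have
\[
v\equiv v\bar w^sw^s\equiv v\bar w^s\sum_iP_{1i},
\]
and $v\bar w^s$ has charge zero. By Lemma~\ref{L.normal}, $v$ is congruent to an element of $\T^0_{2s+1}$, using relations of degree $O(s)$. The same holds for $\bar\V^s$. Together with Lemma~\ref{L.normal}, this rewrites any monomial of degree $m+1$ as an element of $\T^0_{3(m+1)}\T_{s-1}$. Repeated use of \eqref{eq.reduce} lowers the degree of the first factor to $4t$. Every step takes place in degree $O(t+s)$, which proves \eqref{eq.allreduce}.

The spaces in \eqref{eq.allreduce} are defined over the fixed field $\Q(e^{2\pi i/s})$ and have explicit spanning sets of size $n^{O(\log n)}$. By Gaussian elimination we find a linear map $\lambda\colon\T_{m+1}\to\T_m$ such that $y-\lambda(y)\in I_N^s$ for all $y$. Let each generator $x$ act on $\T_m$ by $L_x(y)=\lambda(xy)$. This makes $\T_m$ a module over the free algebra $\T$, and the natural map $\T_m\to\A_s(H,H')$ is a module map.

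Let $W\subseteq\T_m$ be the submodule generated by the ranges of the operators $r(L)$, where $r$ runs through the defining relations. Then $W$ maps to zero in $\A_s(H,H')$. If $W=\T_m$, then $1=0$ in this algebra. Otherwise $\T_m/W$ is a non-zero unital module over it. Hence $H$ and $H'$ are $s$-quantum equivalent if and only if $W\ne\T_m$.

To compute $W$, start from the columns of the matrices $r(L)$, apply the $L_x$ repeatedly, and keep only vectors that enlarge the span. Each vector kept is obtained by at most $\dim\T_m$ applications. So the number of operations and the bit lengths of all numbers are polynomial in $\dim\T_N=n^{O(\log n)}$.
\end{proof}

Our methods give no finiteness when $4\mid n$ and both $H$ and $H^\dag$ have real factors, and by Remark~\ref{R.sharp} none can be expected in general. We do not know the answer to the following.

\begin{question}
Is $s$-quantum equivalence of Butson matrices decidable for every even $s\ge4$?
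\end{question}

\section{Equivalent and inequivalent Butson matrices}\label{sec:examples}

\subsection{A positive result}

The first quantum isomorphic, non-isomorphic graphs were built from the Mermin--Peres square \cite{AMR19,Mer90}. The same square acts on Butson matrices of order three. The matrices below are not new, since those of this size and order have been classified \cite{LOS20}.

\begin{proposition}\label{P.Mermin}
There are Butson matrices $H^+,H^-$ of size $12$ and order $3$ that are not monomially equivalent, while $\A_3(H^+,H^-)$ has a $*$-representation on $\C^4$.
\end{proposition}
\begin{proof}
Let $\omega=e^{2\pi i/3}$, and let $X_\pm$ be the set of $x\in\{\pm1\}^{\Z_3}$ with $x_0x_1x_2=\pm1$. Index rows by $\Z_3\times X_+$ and columns by $\Z_3\times X_\pm$, and put
\[
H^\pm_{(a,x),(b,y)}=\omega^{ab+x_by_a}.
\]
Any two coordinates of $y\in X_\pm$ take each of their four possible values once. So two rows with $a\ne a'$ have inner product $\sum_b\omega^{(a-a')b}(\omega+\bar\omega)^2=0$. Distinct $x,x'\in X_+$ agree in exactly one coordinate, so rows $(a,x)$ and $(a,x')$ have inner product $4-2-2=0$. Thus $H^\pm$ are Hadamard matrices.

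The Mermin--Peres square consists of self-adjoint unitaries $O_{ab}$ on $\C^4$. They commute along rows and columns, with $\prod_bO_{ab}=I$ and $\prod_aO_{ab}=-I$. Define block-diagonal quantum permutation matrices by
\[
p_{(a,x'),(a,x)}=\prod_b\frac{I+x_bx_b'O_{ab}}2,\qquad q_{(b,y'),(b,y)}=\prod_a\frac{I+y_ay_a'O_{ab}}2,
\]
where $x,x',y\in X_+$ and $y'\in X_-$. In position $((a,x'),(b,y))$, both $pH^+$ and $H^-q$ have the entry $\omega^{ab+x'_by_aO_{ab}}$, defined by functional calculus. This gives the representation.

By the one-dimensional case of Lemma~\ref{L.strong}, a monomial equivalence could be chosen with cube roots of unity as phases. It would then preserve
\[
\sum_{i,i',i''}S(i,i',i'')^3,\qquad\text{where }S(i,i',i'')=\sum_jH_{ij}H_{i'j}H_{i''j}.
\]
If two of the three rows have the same first coordinate, then $S$ involves at most two coordinates of $y$, so it is the same for $H^+$ and $H^-$. For rows $(0,x),(1,x'),(2,x'')$, put $z_b=\pm x_bx'_bx''_b$, with the sign of $H^\pm$. Summing over $y$ gives $S=\sum_b(1+3\omega^{-z_b})$, and $z$ is uniformly distributed on $X_\pm$. For $H^+$ we find $S=3+9\bar\omega$ in a quarter of the cases and $S=3\omega$ in the others. For $H^-$ we find the conjugate values. Since $(3\omega)^3$ is real and $(1+3\bar\omega)^3=19+18\omega$ is not, the two invariants differ.
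\end{proof}

\begin{remark}
Tensor this equivalence with its inverse and then exchange the two tensor factors. The result is a quantum automorphism of $H^+\otimes H^-$ with non-commuting entries. So the finite quantum groups in Theorem~\ref{T.odd} need not be classical.
\end{remark}

\subsection{A negative result}

As in \cite[Section~4.2]{BGHP}, we separate matrices by closed diagrams. Take a planar bipartite graph with parts $U,V$. Let $m=(m_{uv})$ be a matrix over $\Z_s$ that is supported on the edges and has zero row and column sums. For a Butson matrix $H$ of order $s$, put
\[
Z_m(H)=\sum_{r\colon U\to[n]}\ \sum_{c\colon V\to[n]}\ \prod_{u,v}H_{r(u)c(v)}^{m_{uv}}.
\]
Place black spiders on $U$ and white spiders on $V$. Replace each edge by $m_{uv}\in\{0,\dots,s-1\}$ parallel strings directed from white to black. The number of legs of each spider is divisible by $s$, so this is a closed diagram in the representation category of $\Aut_s^+(H)$. Its value is $Z_m(H)$ times a fixed power of $\sqrt n$. By (F3), $Z_m$ is an invariant of $s$-quantum equivalence.

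\begin{proposition}\label{P.conjecture}
For every $s\ge3$ there are two Butson matrices of size $s^2$ and order $s$ that are neither $s$-quantum equivalent nor strongly quantum equivalent.
\end{proposition}
\begin{proof}
Let $\omega=e^{2\pi i/s}$. For an $s\times s$ matrix $D$ of $s$-th roots of unity, Di\c t\u a's construction \cite{Dit04} gives the Hadamard matrix
\[
H^D_{(i,a),(j,b)}=\omega^{ij+ab}D_{ib}\qquad(i,a,j,b\in\Z_s).
\]
Summing over the coordinates $a$ and $j$ at all vertices, we find
\[
Z_m(H^D)=s^{|U|+|V|}\sum_{\substack{i\in\Z_s^U,\ b\in\Z_s^V\\ m^{\mathsf T}i=0,\ mb=0}}\ \prod_{u,v}D_{i_ub_v}^{m_{uv}} .
\]
Every term of the sum has modulus one, and all terms equal $1$ when $D=J$. So $Z_m(H^D)\ne Z_m(H^J)$ as soon as a single term differs from $1$.

For $s=3$, take the hexagonal prism on $\Z_6\times\{0,1\}$, with $m_{uv}=1$ on every edge. Define $i$ and $b$ by giving the vertex $(k,e)$ the label $k\bmod3$. The labels of its three neighbours add up to zero, so this labelling occurs in the sum. Exactly two edges have label $0$ at both ends. If $D_{00}=\omega$ and all other entries of $D$ are $1$, the corresponding term is $\omega^2$.

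For $s\ge4$, take the cube, viewed as $K_{4,4}$ minus a perfect matching, and put
\[
m=\begin{pmatrix}0&1&2&-3\\-1&0&-1&2\\-2&1&0&1\\3&-2&-1&0\end{pmatrix},\qquad i=b=\begin{pmatrix}1\\0\\3\\2\end{pmatrix}.
\]
The matrix $m$ is antisymmetric, has zero row sums, and satisfies $mb=0$. The four labels are distinct in $\Z_s$. If $D_{10}=\omega$ and all other entries of $D$ are $1$, the corresponding term is $\omega$.

In both cases $H^D$ and $H^J$ are not $s$-quantum equivalent. Lemma~\ref{L.strong} rules out strong equivalence.
\end{proof}

\section{Conference graphs and Hadamard designs}\label{sec:designs}

A \emph{conference graph} is a strongly regular graph with parameters $(4m+1,2m,m-1,m)$. Paley graphs are the standard examples, and those of prime order at most $241$ are known to have no quantum symmetry \cite{Mar26}. The quantum isomorphism algebra of two graphs with adjacency matrices $A,A'$ is generated by a quantum permutation matrix $u$ with $uA=A'u$.

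A \emph{Hadamard design} is a symmetric $2$-$(4m-1,2m-1,m-1)$ design. The quantum isomorphism algebra of two designs with incidence matrices $N,N'$ is generated by quantum permutation matrices $u,v$ with $uN=N'v$.

\begin{corollary}\label{C.designs}
The quantum isomorphism algebra of two conference graphs, or of two Hadamard designs, with the same parameters is finite-dimensional. In particular, their quantum automorphism groups are finite. Quantum isomorphism is decidable within each class, and it can always be realized in finite dimensions.
\end{corollary}
\begin{proof}
We use two known constructions of Hadamard matrices \cite{CG10,Szo10}. For a conference graph, border $J-I-2A$ by a row and a column of ones, with $0$ in the corner. The result is a symmetric matrix $C$ with $C^2=(4m+1)I$. So $H=C+iI$ is a Hadamard matrix of size $4m+2$. If $uA=A'u$, then $p=q=1\oplus u$ satisfy $pH=H'q$.

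For a design, choose $\lambda$ with $|\lambda|=1$ and $\operatorname{Re}\lambda=-1+\frac1{2m}$, and put $H=N+\lambda(J-N)$. Distinct rows have inner product $2m-1+m(\lambda+\bar\lambda)=0$. So $H$ is a Hadamard matrix of size $4m-1$. If $uN=N'v$, then $uH=H'v$.

In both cases the isomorphism algebra is a quotient of $\A_1(H,H')$, and the size is not divisible by four. So the algebra is finite-dimensional by Theorem~\ref{T.finite}. If it is non-zero, then it has a $*$-representation by \cite{BCE20}; for designs, apply that result to the incidence graphs with a loop at every point. The remaining claims follow as in Corollary~\ref{C.decide}.
\end{proof}

\begin{remark}
Hadamard designs are obtained from real Hadamard matrices by normalizing one row and one column to consist of ones and then deleting them. A real Hadamard matrix of size at least four has an infinite quantum automorphism group, but only a finite quantum group survives this operation.
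\end{remark}

\end{document}
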